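# Separated Frames of Bianchi Models without Integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bianchi metric takes separated form in a frame that commutes with its spatial Killing fields. In a general gauge, existing constructions find this frame by integrating a linear system. We determine how much of that integration is necessary, in every spacetime dimension $n+1$. By elementary operations, the Gram matrix of the Killing fields reduces the system to one with values in the *inner isotropy algebra* $\mathfrak k$. A gauge-covariant local formula for the frame exists if and only if $\mathfrak k=0$. For analytic metrics with abelian $\mathfrak k$, exactly $\dim\mathfrak k$ quadratures are needed in the worst gauge. For non-abelian $\mathfrak k$, there is a gauge in which no number of quadratures suffices. At generic points the spatial reduction uses at most $\lfloor(\sqrt{8n+1}-3)/2\rfloor$ derivatives of the metric, and this bound is attained for every $n$. We also characterize the Killing algebras for which a separated frame always exists globally. In four dimensions we give explicit formulas, and apply them to a Bianchi II model and a Bianchi VII gravitational wave.

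## 1 Introduction

### 1.1 Separated form and the reconstruction equation

Let Killing fields $\xi_a$ act simply transitively on the spatial slices of a spacetime. In a suitable coframe the metric reads

$$g=\gamma_{\mu\nu}(t)\,e^\mu e^\nu, \tag{1.1}$$

and the Einstein equations become ordinary differential equations [3, 4]. Such coframes are tabulated in canonical group coordinates. For a metric given in another gauge, Verweg and Scholtens [1] recover the coframe from the Killing algebra. They write $X_i=\Lambda^a{}_i\,\xi_a$ and impose $[\xi_a,X_i]=0$. This gives the *reconstruction equation*

$$\xi_a\Lambda=-C_a\Lambda,\qquad (C_a)^b{}_c=C^b{}_{ac}, \tag{1.2}$$

where $C^b{}_{ac}$ are the structure constants. They prove that (1.2) has local solutions, that these transform covariantly, and that they extend over simply connected, complete slices.

### 1.2 The problem: integration in a non-adapted gauge

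The solution of (1.2) is obtained in [1] by integrating a matrix differential equation along curves. The algorithm of Scholtens, Seri, Waalkens and van de Weygaert [2] reduces it, type by type, to first-order systems for up to three auxiliary functions. In a non-adapted chart, these systems need not be solvable in closed form. The computational gain of (1.1) is then available only after a second differential problem has been solved.

We ask when this problem can be avoided, and what its least possible cost is otherwise.

### 1.3 Reconstruction from the Gram matrix

Equation (1.2) does not involve the metric. However, the Gram matrix $h_{ab}=g(\xi_a,\xi_b)$ solves the system that (1.2) induces on symmetric forms, and so do its derivatives along the unit normal. These solutions are known without any integration. Let $\mathfrak k$ be the algebra of inner derivations that annihilate all of them at a point. We prove the following.

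1. Elementary operations reduce (1.2) to a flat system with values in $\mathfrak k$. A covariant local formula for the frame exists exactly when $\mathfrak k=0$ (Theorem 3.2, Corollary 3.3).
2. On an open dense set, the number $s$ of derivatives needed is zero or satisfies $(s+1)(s+2)/2\le n$. Every such $s$ occurs (Theorem 3.4).
3. For analytic metrics, the number of quadratures needed in the worst gauge is $\dim\mathfrak k$ if $\mathfrak k$ is abelian. Otherwise no finite number suffices (Theorem 3.5).
4. Every spacetime with a given Killing algebra has a global separated frame if and only if that algebra has no nonzero elliptic inner derivation (Theorem 3.7).

Table 1 shows the outcome in four dimensions.

**Table 1.** Cost of a separated frame for $n=3$, at the regular points defined in Sect. 3.3. "Axial" means that the spatial metric is $\operatorname{diag}(a(t)^2,a(t)^2,c(t)^2)$ in a canonical shift-free frame whose third vector generates inner rotations. In [1], every row is treated by integrating (1.2).

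| Model | $\mathfrak k$ | Integration needed in the worst gauge |
|---|---|---|
| Any type other than VII$_0$, VIII, IX | $0$ | none, and the formula is global |
| VII$_0$, VIII, IX, not axial | $0$ | none |
| Axial VII$_0$, VIII, IX, other than closed Friedmann | $\mathfrak{so}(2)$ | exactly one quadrature |
| Closed Friedmann (type IX) | $\mathfrak{so}(3)$ | not solvable by quadratures |

### 1.4 Advantage and scope of the paper

Several ingredients are classical. Time-dependent automorphisms have long been used to simplify $\gamma_{\mu\nu}(t)$ once an invariant frame is known [3, 5, 6]. We use the same freedom to find the frame. Reducing a system by means of known solutions is Lie's method [9], and normalization on a cross-section is the method of moving frames [10]. Chains of isotropy algebras like ours occur in the work of Singer [12] and Green [11].

Two further works are close to our problem. Blázquez-Sanz and Casale [8] study the Galois group of (1.2) for rational parallelisms, without a metric. They show that every algebraic subgroup of $\mathrm{PSL}_2(\mathbb C)$ occurs for $\mathfrak{sl}_2$. Sáez, Mengual and Ferrando [7] characterize four-dimensional homogeneous perfect fluids through orthonormal frames defined by the curvature. Their frames require no Killing fields, but in general they have time-dependent structure functions. To our knowledge, the exact criteria and sharp bounds listed above are new.

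Our input is the metric together with the Killing fields, so we do not address the problem in [2] of building a metric from vector fields alone. Our frames generally have a shift, which (1.1) allows. We obtain $e^0=dt$ as a closed one-form. Its primitive is needed neither for the frame nor for evaluating $\gamma_{\mu\nu}$, and we do not count it as a quadrature.

Section 2 introduces inner isotropy and shows that it obstructs local formulas. Section 3 proves the main results, Section 4 gives the examples, and Section 5 concludes. The signature is $(-,+,\dots,+)$. Greek indices run from $0$ to $n$, and Latin frame indices from $1$ to $n$.

## 2 Separated form and inner isotropy

### 2.1 Separated frames

A *Bianchi spacetime* is a smooth time-oriented Lorentzian manifold $(\mathcal M,g)$ of dimension $n+1$, together with Killing fields $\xi_1,\dots,\xi_n$. These fields span a spacelike hyperplane at each point and satisfy $[\xi_a,\xi_b]=C^c{}_{ab}\xi_c$.

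Let $\mathfrak g$ be the abstract Lie algebra, with basis $E_a$. We write $\xi(v)=v^a\xi_a$ for $\mathfrak g$-valued functions $v$. Put $\mathfrak a=\operatorname{ad}\mathfrak g$, and let $\mathcal A\subset\mathrm{GL}(\mathfrak g)$ be the connected group of inner automorphisms. Thus $C_a=\operatorname{ad}E_a$.

The future unit normal $\nu$ of the slices commutes with the $\xi_a$. Let $(e^0,\theta^a)$ be the coframe dual to $(\nu,\xi_a)$. All brackets of this frame are tangent to the slices, so $e^0$ is closed. Near a base point $p$ we write $e^0=dt$ with $t(p)=0$. A function annihilated by all $\xi_a$ is called *homogeneous*; locally it depends only on $t$.

**Definition 2.1.** A frame $X_\mu$, with $e^0(X_0)=1$ and $e^0(X_i)=0$, is **separated** if

$$[\xi_a,X_\mu]=0,\qquad [X_0,X_i]=0,\qquad [X_i,X_j]=-C^k{}_{ij}X_k .$$

The functions $g(X_\mu,X_\nu)$ are then homogeneous, and the dual coframe is invariant under $X_0$. Hence the metric is in separated form in the sense of [1].

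The next lemma is standard; compare [1, 5].

**Lemma 2.2.**

(a) Near $p$ there is a unique solution $\Phi$ of (1.2) with $\nu\Phi=0$ and $\Phi(p)=1$. It takes values in $\mathcal A$, and every solution has the form $\Phi L(t)$.

(b) Let $\Lambda$ be any $\mathcal A$-valued solution of (1.2). Then $\Lambda^{-1}\nu\Lambda=\operatorname{ad}\beta$ for a homogeneous function $\beta$ found by linear algebra, and

$$X_i=\xi(\Lambda E_i),\qquad X_0=\nu+\beta^iX_i \tag{2.1}$$

is a separated frame.

*Proof.* The system $d\Phi=-C_a\theta^a\,\Phi$ has coefficients in $\mathfrak a$. It is integrable because $[C_a,C_b]=C^c{}_{ab}C_c$ and $[\nu,\xi_a]=0$. If $\Lambda$ solves (1.2), then $\Phi^{-1}\Lambda$ is homogeneous. This proves (a).

In (b), locally $\Lambda^{-1}\nu\Lambda=L^{-1}L'$, which is homogeneous and lies in $\mathfrak a$. Define $\beta$ using a fixed linear right inverse of $\operatorname{ad}:\mathfrak g\to\mathfrak a$. For constant $v$, put $X(v)=\xi(\Lambda v)$. This field commutes with the $\xi_a$. Since $\Lambda$ is an automorphism, (1.2) gives

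$$[X(v),X(w)]=-\xi([\Lambda v,\Lambda w])=-X([v,w]),\qquad [\nu,X(w)]=X([\beta,w]).$$

The two contributions to $[X_0,X(w)]$ therefore cancel. ∎

We will also use the standard model. Let $G$ be the simply connected group of $\mathfrak g$, and let $\bar\gamma(t)$ be a curve of inner products on $\mathfrak g$. On $\mathbb R\times G$, take the $\xi_a$ to be left-invariant and set

$$g=-dt^2+\bar\gamma(t)\big(dx\,x^{-1},\,dx\,x^{-1}\big). \tag{2.2}$$

Here $\theta=x^{-1}dx$ and $\Phi=\operatorname{Ad}(x)^{-1}$. Every Bianchi spacetime is locally of this form, because the frame $(\nu,\xi_a)$ has the structure constants of $\mathbb R\oplus\mathfrak g$.

### 2.2 The Gram matrix and its isotropy

Let $V$ be the space of symmetric bilinear forms on $\mathfrak g$. Invertible matrices act on it by $(P\cdot b)(v,w)=b(P^{-1}v,P^{-1}w)$. The corresponding action of the Lie algebra is $(Y\cdot b)(v,w)=-b(Yv,w)-b(v,Yw)$. Define

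$$h(v,w)=g(\xi(v),\xi(w)),\qquad J_j=(h,\nu h,\dots,\nu^jh)\in V^{j+1}.$$

The function $J_j$ is computed in any chart from $j$ derivatives of $g$ and $\xi_a$. The Killing equation and $[\nu,\xi_a]=0$ give

$$\xi_aJ_j=-C_a\cdot J_j,\qquad \nu^ih=\Phi\cdot\bar\gamma^{(i)}(t), \tag{2.3}$$

where $\bar\gamma=\Phi^{-1}\cdot h$.

**Definition 2.3.** The **inner isotropy algebras** at $p$ are

$$\mathfrak k_j(p)=\{Y\in\mathfrak a:\ Y\cdot J_j(p)=0\},\qquad \mathfrak k(p)=\bigcap_{j\ge0}\mathfrak k_j(p).$$

Their elements are skew with respect to $h(p)$, and $\mathfrak k_j(p)=\mathfrak k(p)$ for large $j$. For analytic data, $\mathfrak k(p)$ annihilates $\bar\gamma(t)$ for all small $t$. Each $\operatorname{ad}y\in\mathfrak k(p)$ then gives a Killing field $\xi(\Phi y)-\xi(y)$ that vanishes at $p$. Isotropy induced by outer automorphisms does not contribute to $\mathfrak k$.

### 2.3 Gauge-covariant formulas

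**Definition 2.4.** Fix a neighbourhood of $J_j(p)$ in $V^{j+1}$. A **covariant formula of order $j$ at $p$** assigns an invertible solution $\Lambda[g',\xi']$ of (1.2) to every Bianchi spacetime $(g',\xi')$ with the same structure constants, on the set where its $J_j$ lies in that neighbourhood. We require two properties.

- The assignment commutes with local diffeomorphisms that preserve the time orientation.
- Its value at a point depends on $g'$ only through the $j$-jet of $g'$ at that point.

No restriction is placed on the number of derivatives of the Killing fields.

**Proposition 2.5 (Obstruction).** If a covariant formula of order $j$ exists at $p$, then $\mathfrak k_j(p)=0$.

*Proof.* Let $Y=\operatorname{ad}y\in\mathfrak k_j(p)$, and let $f_\epsilon$ be the flow of $X=\xi(\Phi y)$. This flow preserves $t$, $\nu$ and each $\xi_a$. Since $X\Phi=-\operatorname{ad}(\Phi y)\Phi=-\Phi Y$, we have $\Phi\circ f_\epsilon=\Phi e^{-\epsilon Y}$.

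Thus $f_\epsilon^*g$ has the same normal as $g$, and its Gram matrix is $\Phi\cdot(e^{-\epsilon Y}\cdot\bar\gamma(t))$. This differs from $h$ by $O(t^{j+1})$, so the two metrics have the same $j$-jet at $p$. Therefore

$$\Lambda[g,\xi](f_\epsilon p)=\Lambda[f_\epsilon^*g,\xi](p)=\Lambda[g,\xi](p).$$

By Lemma 2.2(a), the left side equals $e^{-\epsilon Y}\Lambda[g,\xi](p)$. Hence $Y=0$. ∎

## 3 Reconstruction of invariant frames from the Gram matrix

### 3.1 Set-up and idea

By (2.3), $J_j$ moves along an $\mathcal A$-orbit as the point moves in a slice. Bringing $J_j$ to a normal form should therefore recover $\Phi$, up to the stabilizer and a function of time. The difficulty is that $\mathcal A$ need not be an algebraic group, as type VII$_h$ shows. It need not even be closed. We normalize in the algebraic hull of $\mathcal A$ and then correct the result with a logarithm.

We call a map *elementary* if it is composed of algebraic maps and the matrix exponential and logarithm. By Sylvester's interpolation formula, its entries are elementary functions in the usual sense.

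**Lemma 3.1 (Elementary cross-section).** Let $c\in W=V^{j+1}$ have positive definite first component, and let $\mathfrak k$ be its stabilizer in $\mathfrak a$. There are a submanifold $S\subset W$ through $c$ and an elementary map $\rho$ from a neighbourhood of $c$ to $\mathcal A$, with $\rho(c)=1$, such that:

(i) $\rho(w)^{-1}\cdot w\in S$ for all $w$ in that neighbourhood;

(ii) if $w\in S$, $Y\in\mathfrak a$ and $Y\cdot w\in T_wS$, then $Y\in\mathfrak k$.

*Proof.* Let $H$ be the smallest real algebraic subgroup of $\mathrm{GL}(\mathfrak g)$ whose Lie algebra $\mathfrak h$ contains $\mathfrak a$. Chevalley's theorem states that $[\mathfrak h,\mathfrak h]=[\mathfrak a,\mathfrak a]$ [13]. In particular, $[\mathfrak h,\mathfrak h]\subset\mathfrak a$.

Let $\mathfrak l$ be the stabilizer of $c$ in $\mathfrak h$, so that $\mathfrak k=\mathfrak l\cap\mathfrak a$. The first component of $c$ induces $\mathfrak l$-invariant inner products on $W$ and on $\mathfrak{gl}(\mathfrak g)$. Take orthogonal complements

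$$\mathfrak a=\mathfrak k\oplus\mathfrak m,\qquad \mathfrak l=\mathfrak k\oplus\mathfrak t,\qquad \mathfrak h=(\mathfrak a+\mathfrak l)\oplus\mathfrak b .$$

Then $\mathfrak h=\mathfrak a\oplus\mathfrak t\oplus\mathfrak b$ as a vector space. The subspace $\mathfrak b$ is $\mathfrak l$-invariant, so $[\mathfrak l,\mathfrak b]\subset\mathfrak b\cap\mathfrak a=0$.

Set

$$S_0=c+(\mathfrak h\cdot c)^\perp,\qquad \Sigma=\{P\in H:\ P-1\perp\mathfrak l\}.$$

The affine space $S_0$ is invariant under $\exp\mathfrak l$. The map $\Sigma\times S_0\to W$, $(P,\sigma)\mapsto P\cdot\sigma$, has invertible differential at $(1,c)$. Its local inverse $(P(w),\sigma(w))$ is a nondegenerate solution of polynomial equations, and so is algebraic in $w$.

Let $Z(w)$ be the component of $\log P(w)$ in $\mathfrak t\oplus\mathfrak b$ along $\mathfrak a$. Define

$$\rho(w)=P(w)\,e^{-Z(w)}. \tag{3.1}$$

All bracket terms in the Baker–Campbell–Hausdorff series lie in $\mathfrak a$. Hence $\log\rho(w)\in\mathfrak a$, and $\rho(w)\in\mathcal A$.

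Write $Z=T+B$ with $T\in\mathfrak t$ and $B\in\mathfrak b$. These commute, so

$$\rho(w)^{-1}\cdot w=e^Be^T\cdot\sigma(w)\in\exp(\mathfrak b)\cdot S_0 .$$

Let $S$ be the image of a small neighbourhood of $(0,c)$ under $(B,\sigma)\mapsto e^B\cdot\sigma$. It is a submanifold with $T_cS=\mathfrak b\cdot c\oplus(\mathfrak h\cdot c)^\perp$. After shrinking the domain of $\rho$, (i) holds.

The action of $\mathfrak k$ is tangent to $S$, because $\mathfrak k$ commutes with $\mathfrak b$ and preserves $S_0$. The map $\mathfrak m\to W/T_wS$, $Y\mapsto Y\cdot w$, is injective at $w=c$. It is therefore injective on all of $S$ if $S$ is small. These two facts give (ii). ∎

### 3.2 Reduction to the inner isotropy

**Theorem 3.2 (Reduction).** Let $p$ be any point of a Bianchi spacetime, and let $j\ge0$. Take $\rho$ from Lemma 3.1 with $c=J_j(p)$, and put

$$R=\rho(J_j),\qquad \Theta=-R^{-1}C_aR\;\theta^a-R^{-1}dR .$$

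Let $\alpha$ be the orthogonal projection of the $\mathfrak a$-valued form $\Theta$ onto $\mathfrak k_j(p)$. Then the system

$$dk=\alpha\,k,\qquad k(p)=1, \tag{3.2}$$

is integrable near $p$, and $\Lambda=Rk$ is an $\mathcal A$-valued solution of (1.2). Hence (2.1) is a separated frame.

*Proof.* The function $\sigma=R^{-1}\cdot J_j$ takes values in $S$. By (2.3),

$$\xi_a\sigma=\Theta(\xi_a)\cdot\sigma .$$

This vector is tangent to $S$, so Lemma 3.1(ii) gives $\Theta(\xi_a)\in\mathfrak k_j(p)$. Thus $\Theta=\alpha+\mu\,e^0$, where $\mu$ takes values in the orthogonal complement $\mathfrak m$.

We also have $\Theta=du\,u^{-1}$ with $u=R^{-1}\Phi$, so $d\Theta=\Theta\wedge\Theta$. Expanding this identity gives

$$d\alpha+d\mu\wedge e^0=\alpha\wedge\alpha+[\alpha,\mu]\wedge e^0 .$$

Since $[\mathfrak k_j(p),\mathfrak m]\subset\mathfrak m$, the component in $\mathfrak k_j(p)$ reads $d\alpha=\alpha\wedge\alpha$. This is the integrability condition of (3.2). Finally,

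$$(\xi_a\Lambda)\Lambda^{-1}=(\xi_aR)R^{-1}+R\,\Theta(\xi_a)R^{-1}=-C_a .$$

Lemma 2.2(b) completes the proof. ∎

**Corollary 3.3 (Closed form).** A covariant formula of order $j$ exists at $p$ if and only if $\mathfrak k_j(p)=0$. In that case one may take the elementary formula

$$\Lambda=\rho(h,\nu h,\dots,\nu^jh).$$

*Proof.* Necessity is Proposition 2.5. If $\mathfrak k_j(p)=0$, the first step of the preceding proof gives $\Theta(\xi_a)=0$, which is (1.2) for $R$. That step applies to every spacetime whose $J_j$ lies in the domain of $\rho$. The formula is covariant because $J_j$ is a scalar function. ∎

The vector $X_0$ in (2.1) requires one further derivative.

### 3.3 The number of derivatives

Call $p$ *regular* if $\dim\mathfrak k_j$ is constant near $p$ for $0\le j\le n+1$. These dimensions are upper semicontinuous, so the regular points form an open dense set. Let $s(p)$ be the least $j\ge0$ with $\mathfrak k_j(p)=\mathfrak k(p)$. When $\mathfrak k(p)=0$, Corollary 3.3 shows that $s(p)$ is the least order of a covariant formula.

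**Theorem 3.4 (Sharp order bound).** At a regular point, either $s=0$ or

$$\frac{(s+1)(s+2)}2\ \le\ \dim\mathfrak a-\dim\mathfrak k\ \le\ n . \tag{3.3}$$

Conversely, suppose that $s\ge1$ and $(s+1)(s+2)/2\le n$. Then there is an analytic Bianchi spacetime of dimension $n+1$ with $\mathfrak k=0$ and $s(p)=s$ at every point.

*Proof.* By (2.3), we may work with the stabilizers $\mathfrak k_j(t)$ of the $j$-jets of $\bar\gamma$. Put $\mathfrak k_{-1}=\mathfrak a$ and

$$U_j=\mathfrak k_{j-1}\cdot\bar\gamma^{(j)}\subset V,\qquad \delta_j=\dim U_j=\dim\mathfrak k_{j-1}-\dim\mathfrak k_j .$$

Let $0\le j\le n$. By regularity, each $Y\in\mathfrak k_j(t_0)$ extends to a smooth section $Y(t)$ of $\mathfrak k_j(t)$. Differentiating $Y\cdot\bar\gamma^{(i)}=0$ gives

$$Y'\cdot\bar\gamma^{(i)}=-Y\cdot\bar\gamma^{(i+1)},\qquad 0\le i\le j. \tag{3.4}$$

The cases $i<j$ show that $Y'\in\mathfrak k_{j-1}$. The case $i=j$ then shows that $Y\cdot\bar\gamma^{(j+1)}\in U_j$.

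The algebra $\mathfrak k_j$ preserves $U_j$, since $Y\cdot(Z\cdot\bar\gamma^{(j)})=[Y,Z]\cdot\bar\gamma^{(j)}$. It acts on $V$ by maps that are skew for the inner product induced by $\bar\gamma(t_0)$. It therefore commutes with the orthogonal projection onto $U_j$. Let $w$ be the projection of $\bar\gamma^{(j+1)}$. Then $Y\cdot\bar\gamma^{(j+1)}=Y\cdot w$, and this vector is orthogonal to $w$. Hence

$$U_{j+1}\subset U_j\cap w^\perp,$$

and $U_{j+1}=0$ if $w=0$. We conclude that

$$\delta_{j+1}>0\quad\Longrightarrow\quad\delta_{j+1}<\delta_j . \tag{3.5}$$

Let $s'\ge0$ be least with $\delta_{s'+1}=0$; a dimension count gives $s'\le n$. By (3.4), the derivative of a section of $\mathfrak k_{s'}$ is again such a section. Thus $\mathfrak k_{s'}(t)$ is independent of $t$. It annihilates $\bar\gamma(t)$ for all nearby $t$, so it equals $\mathfrak k$, and $s'=s$. If $s\ge1$, then (3.5) gives $\delta_0>\delta_1>\dots>\delta_s\ge1$. Summing proves (3.3).

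For the converse, take $\mathfrak g=\mathfrak{so}(s+2)\oplus\mathbb R^{n-(s+1)(s+2)/2}$ and $u(t)=(1,t,\dots,t^{s+1})^T$. In (2.2), use a constant inner product on the centre. On the orthogonal summand $\mathfrak{so}(s+2)$, use

$$\bar\gamma(t)(v,w)=\operatorname{tr}\!\big(v\,(1+uu^T)\,w^T\big).$$

The map sending a symmetric matrix $Q$ to the form $\operatorname{tr}(vQw^T)$ is equivariant. It is also injective: its image has eigenvalues proportional to the sums $Q_{ii}+Q_{ll}$, $i<l$, when $Q$ is diagonal, and $s+2\ge3$.

Hence $\operatorname{ad}y\in\mathfrak k_j(t)$ exactly when $(yu)u^T+u(yu)^T$ and its first $j$ derivatives vanish at $t$. Since $u\neq0$, this is equivalent to

$$yu=yu'=\dots=yu^{(j)}=0 .$$

The vectors $u,\dots,u^{(s+1)}$ are linearly independent. Thus $\mathfrak k_j\cong\mathfrak{so}(s+1-j)$ for $j\le s$, and so $\mathfrak k_{s-1}\ne0=\mathfrak k_s$. ∎

For Einstein metrics, $s\le1$ at every point and in every dimension. Indeed, $\bar\gamma$ then solves a second-order equation that is equivariant under $\mathcal A$. An automorphism that fixes its initial data fixes the whole solution.

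### 3.4 The number of quadratures

Fix an analytic chart of an analytic Bianchi spacetime. Let $\mathcal F_0$ be the field generated over $\mathbb C$ by the coordinates, the components of $g$ and $\xi_a$, and all their derivatives. Consider finite towers $\mathcal F_0\subset\mathcal F_1\subset\cdots$ of fields of meromorphic functions on a connected open subset of the complexified chart. Each step adjoins one of the following:

- an element algebraic over the previous field;
- the exponential or a logarithm of an element of the previous field;
- a primitive of a closed one-form with coefficients in the previous field.

A step of the last kind is a *quadrature*. A frame is *obtained with $N$ quadratures* if its components lie in a tower with at most $N$ such steps.

**Theorem 3.5 (Exact number of quadratures).** Let $p$ be a point of an analytic Bianchi spacetime, and let $r=\dim\mathfrak k(p)$.

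(a) If $\mathfrak k(p)$ is abelian, a separated frame is obtained with $r$ quadratures in every analytic chart around $p$. There is such a chart in which no invertible solution of (1.2) is obtained with fewer.

(b) If $\mathfrak k(p)$ is not abelian, there is an analytic chart around $p$ in which no invertible solution of (1.2) is obtained with finitely many quadratures.

The lower bound in (a) uses the functions

$$f_l(y)=\epsilon\int_0^y\frac{e^x}{x-l}\,dx,\qquad l=1,\dots,r,\quad \epsilon\neq0 .$$

**Lemma 3.6.** Every tower over $\mathbb C(y)$ that contains $f_1,\dots,f_r$ has at least $r$ quadratures.

*Proof.* We use two results of Rosenlicht [14], which build on work of Ax. Let $\mathcal E\subset\mathcal L$ be differential fields, both with constants $\mathbb C$, and let $d$ be the universal derivation into the Kähler differentials $\Omega_{\mathcal L/\mathcal E}$.

- **(R1)** Suppose that $M$ expressions $u_i'+\sum_kc_{ik}v_k'/v_k$, with $c_{ik}\in\mathbb C$, lie in $\mathcal E$, and that $\operatorname{trdeg}(\mathcal L/\mathcal E)<M$. Then the forms $du_i+\sum_kc_{ik}\,dv_k/v_k$ are linearly dependent over $\mathbb C$.
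- **(R2)** If $b_k\in\mathbb C$ are linearly independent over $\mathbb Q$ and $\sum_kb_k\,dw_k/w_k=dU$, then $U$ and all $w_k$ are algebraic over $\mathcal E$.

Adjoin $e^y$ to each field of the tower. Put $\mathcal E=\mathbb C(y,e^y)$, and let $\mathcal L$ be the top field. Suppose that there are $N<r$ quadratures and $m$ transcendental exponential or logarithmic steps. Each of the latter gives a pair with $v_i=e^{u_i}$. Since $\operatorname{trdeg}(\mathcal L/\mathcal E)\le m+N<m+r$, (R1) gives a nontrivial relation with constant coefficients,

$$\sum_lc_l\,df_l+\sum_ia_i\Big(du_i-\frac{dv_i}{v_i}\Big)=0 .$$

Some $c_l$ is nonzero. Otherwise, take the last $i$ with $a_i\ne0$, and pass to differentials over the field preceding that step. All earlier terms vanish. The $i$-th term does not, because one of $u_i,v_i$ lies in that field and the other is transcendental over it.

Write the $a_i$ as integer combinations of $\mathbb Q$-independent numbers $b_k$. The relation becomes $dU=\sum_kb_k\,dw_k/w_k$, where $U=\sum c_lf_l+\sum a_iu_i$ and the $w_k$ are products of powers of the $v_i$. By (R2), $U$ and the $w_k$ are algebraic over $\mathcal E$. Hence

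$$\sum_lc_lf_l=U-\sum_kb_k\log w_k+\text{const}$$

is elementary.

Liouville's criterion states that, for rational $\phi$, the integral $\int\phi e^y\,dy$ is elementary only if $\phi=\psi'+\psi$ with $\psi$ rational [15]. Every finite pole of $\psi'+\psi$ has order at least two. Here $\phi=\epsilon\sum_l c_l/(y-l)$ has a simple pole, which is a contradiction. ∎

*Proof of Theorem 3.5.* Suppose that $\mathfrak k=\mathfrak k(p)$ is abelian, and apply Theorem 3.2 with $\mathfrak k_j(p)=\mathfrak k$. Then $\alpha$ is closed and $k=\exp\int\alpha$. This takes $r$ quadratures, and every other operation is elementary.

**A family of charts.** For the lower bounds, identify a neighbourhood of $p$ with (2.2). Let $\eta(y)$ be an elementary curve in $\mathfrak g$, analytic at $0$, with $\operatorname{ad}\eta(y)\in\mathfrak k$ and $\eta(0)$ small. Let $b(y)\in G$ solve $b^{-1}b'=\eta$ with $b(0)=1$, and put $B=\operatorname{Ad}b$. Introduce coordinates $(t,y^1,\dots,y^n)$ by

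$$x=b(y^1)\,a,\qquad a=\exp(y^1E_1)\cdots\exp(y^nE_n).$$

Set $\vartheta=\eta(y^1)\,dy^1+da\,a^{-1}$. This is a spatial coframe near the origin, because $\eta(0)$ is small. We have $dx\,x^{-1}=B\vartheta$, and $B$ fixes every $\bar\gamma(t)$. Therefore

$$g=-dt^2+\bar\gamma(t)(\vartheta,\vartheta),\qquad \theta=\operatorname{Ad}(a)^{-1}\vartheta .$$

The entries of $\operatorname{Ad}(a)$ and $da\,a^{-1}$ are exponential polynomials. Thus, for fixed $t$, the components of $g$ and $\xi_a$ and all their derivatives are elementary in the $y^i$. By Lemma 2.2(a), every invertible solution of (1.2) is

$$\Lambda=\operatorname{Ad}(a)^{-1}B(y^1)^{-1}L(t).$$

Suppose that $\Lambda$ is obtained with $N$ quadratures. Choose a point at which $\Lambda$ is invertible, the finitely many functions defining the tower are holomorphic, and their denominators are nonzero. Restrict to the $y^1$-line through that point. There $L(t)$ is constant, and the elements of $\mathcal F_0$ that are used become elementary functions of $y=y^1$. We obtain a tower over $\mathbb C(y)$, with at most $N$ quadratures, that contains the entries of $B(y)$. It remains to choose $\eta$.

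**The abelian case.** Let $Y_1,\dots,Y_r$ be a basis of $\mathfrak k$, and choose $\operatorname{ad}\eta=\sum_l f_l'\,Y_l$ with $\epsilon$ small. Then $B=\exp\sum_l f_lY_l$. The $Y_l$ are commuting, skew and linearly independent, so they are simultaneously diagonalizable over $\mathbb C$. Each $f_l$ is thus a linear combination of logarithms of eigenvalues of $B$, up to a constant. Lemma 3.6 gives $N\ge r$.

**The non-abelian case.** A non-abelian algebra of skew matrices contains a copy of $\mathfrak{su}(2)$. Let $\pi:\mathfrak{su}(2)\to\mathfrak k$ be an embedding. It integrates to a rational representation of $\mathrm{SL}_2(\mathbb C)$ with finite kernel. Using Pauli matrices and a small real $\epsilon\ne0$, choose

$$\operatorname{ad}\eta=\pi(iy\sigma_3+i\epsilon\sigma_1).$$

Then $B=\pi(\tilde B)$, where $\tilde B'=\tilde B\,(iy\sigma_3+i\epsilon\sigma_1)$ and $\tilde B(0)=1$. The entries of $\tilde B$ are algebraic over those of $B$. Hence $w=\tilde B_{11}$ is a nonzero Liouvillian function. It satisfies

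$$w''=(i-\epsilon^2-y^2)\,w .$$

The substitution $y=e^{i\pi/4}z/\sqrt2$ gives Weber's equation

$$\frac{d^2w}{dz^2}=\Big(\frac{z^2}4-\frac12-\kappa\Big)w,\qquad \kappa=\frac{i\epsilon^2}2 .$$

This equation has a nonzero Liouvillian solution only if $\kappa\in\mathbb Z$ [16, 17]. The contradiction proves (b). ∎

### 3.5 Global frames

Call an element of $\mathfrak a$ *elliptic* if it is skew for some inner product on $\mathfrak g$. Let $V_+\subset V$ be the set of inner products.

**Theorem 3.7 (Global criterion).** For a Lie algebra $\mathfrak g$, the following are equivalent.

(i) The algebra $\mathfrak a$ has no nonzero elliptic element.

(ii) There is a smooth map $\rho:V_+\to\mathcal A$ such that $\Lambda=\rho(h)$ solves (1.2) on every Bianchi spacetime with Killing algebra $\mathfrak g$.

(iii) Every Bianchi spacetime with Killing algebra $\mathfrak g$ has a global separated frame.

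*Proof.* We use three standard facts [18]. A one-parameter subgroup of a Lie group is either a closed copy of $\mathbb R$ or has a torus as its closure. A connected Lie subgroup is closed if it contains the closures of its one-parameter subgroups. A connected Lie group is diffeomorphic to the product of a Euclidean space and a maximal compact subgroup, which is connected and contains a conjugate of every compact subgroup.

Assume (i). A one-parameter subgroup of $\mathcal A$ with compact closure has an elliptic generator, so it is trivial. Hence $\mathcal A$ is closed. Its maximal compact subgroup is trivial for the same reason. Thus $\mathcal A$ is contractible and has no nontrivial compact subgroup.

The action of $\mathrm{GL}(\mathfrak g)$ on $V_+$ is proper, so $\mathcal A$ acts properly and freely. The principal bundle $V_+\to V_+/\mathcal A$ has contractible fibre and is therefore trivial. A trivialization gives a smooth map $\rho$ with $\rho(P\cdot b)=P\rho(b)$ for $P\in\mathcal A$. Locally $\rho(h)=\Phi\,\rho(\bar\gamma(t))$, which solves (1.2). This proves (ii), and (iii) follows from Lemma 2.2(b).

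Now suppose that $Y=\operatorname{ad}y\ne0$ is skew for $\bar\gamma\in V_+$. We choose a discrete subgroup $\Gamma\subset G$ for which $\operatorname{Ad}\Gamma$ is nontrivial and fixes $\bar\gamma$. If $\exp(\mathbb Ry)$ is a closed copy of $\mathbb R$, let $\Gamma$ be generated by $\exp(\epsilon y)$ with $e^{\epsilon Y}\ne1$. Otherwise its closure is a torus. Elements of finite order are dense in that torus, so one of them has nontrivial adjoint action; let it generate $\Gamma$.

The metric (2.2), with constant $\bar\gamma$, and the fields $\xi_a$ descend to $\mathbb R\times(\Gamma\backslash G)$. A global invertible solution of (1.2) would lift to $\operatorname{Ad}(x)^{-1}L(t)$. This function is not $\Gamma$-invariant, so (iii) fails. ∎

### 3.6 Physical content of the reconstruction

The Killing fields and the metric together distinguish nearby points of a slice, except along the flows associated with the centre of $\mathfrak g$ and with $\mathfrak k$. The central flows do not affect the invariant frame. The flows associated with $\mathfrak k$ rotate it, and no local computation can detect that rotation. Inner isotropy therefore makes the reconstruction harder, while a model without it reveals its frame pointwise.

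The shift $\beta$ records how the chosen normal form changes with time. Allowing it is what removes the integration along the normal congruence. If a time coordinate is wanted, any homogeneous function $T$ with $\nu T\ne0$ can be used, after replacing $X_0$ by $X_0/\nu T$.

## 4 Examples

We now take $n=3$ and make the formulas explicit. Indices $A,B$ run over $1,2$.

### 4.1 Closed formulas for all Bianchi types

#### 4.1.1 Types I–VII

Choose a basis with $[\xi_1,\xi_2]=0$ and $[\xi_A,\xi_3]=F^B{}_A\xi_B$. Then $\mathcal A$ consists of the block matrices $\left(\begin{smallmatrix}e^{\chi F}&w\\0&1\end{smallmatrix}\right)$ with $w\in\operatorname{im}F$. Put

$$q=(h_{AB}),\qquad m=q^{-1}(h_{13},h_{23})^T .$$

The field $\xi_3-m^A\xi_A$ is orthogonal to the invariant plane field spanned by $\xi_1,\xi_2$. Its bracket with any $\xi_a$ both lies in that plane field and is orthogonal to it, so the bracket vanishes. Together with (2.3), this gives

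$$\xi_Aq=0,\qquad \xi_3q=-F^Tq-qF,\qquad \xi_Am=FE_A,\qquad \xi_3m=Fm. \tag{4.1}$$

**Proposition 4.1.** Let $\chi$ satisfy $\xi_A\chi=0$ and $\xi_3\chi=1$, and let $\Pi$ be a constant projection of $\mathbb R^2$ onto $\operatorname{im}F$. Then

$$\Lambda=\begin{pmatrix}e^{\chi F}&-e^{\chi F}\,\Pi\,e^{-\chi F}m\\0&1\end{pmatrix} \tag{4.2}$$

is an $\mathcal A$-valued solution of (1.2). Table 2 gives $\chi$ in closed form. In type I, $\Lambda=1$.

**Table 2.** The function $\chi$ in (4.2). Here $\zeta=q_{11}-q_{22}+2iq_{12}$.

| Type | $F$ | $\chi$ |
|---|---|---|
| II | $FE_1=0,\ FE_2=E_1$ | $-q_{12}/q_{11}$ |
| III, IV, V, VI$_h$, VII$_h$ ($h\ne0$) | $\operatorname{tr}F\ne0$ | $-\log(\det q)/(2\operatorname{tr}F)$ |
| VI$_0$ | $\operatorname{diag}(1,-1)$ | $-\tfrac12\log q_{11}$ |
| VII$_0$ | $FE_1=E_2,\ FE_2=-E_1$ | $\tfrac12\arg\zeta$ or $\arg\nu(m^1+im^2)$, where defined |

*Proof.* The fields $X_A=(e^{\chi F})^B{}_A\xi_B$ commute with the $\xi_a$. By (4.1), the function $(1-\Pi)e^{-\chi F}m$ is homogeneous. Hence

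$$X_3=\xi_3-m^A\xi_A+\big((1-\Pi)e^{-\chi F}m\big)^AX_A$$

also commutes with the $\xi_a$. These three fields are the columns of (4.2).

Each quantity used in Table 2 is annihilated by $\xi_1$ and $\xi_2$. Row by row, (4.1) gives

- $\xi_3q_{11}=0$ and $\xi_3q_{12}=-q_{11}$;
- $\xi_3\log\det q=-2\operatorname{tr}F$;
- $\xi_3q_{11}=-2q_{11}$;
- $\xi_3\zeta=2i\zeta$ and $\xi_3\,\nu(m^1+im^2)=i\,\nu(m^1+im^2)$.

Thus $\xi_3\chi=1$ in each case. ∎

Outside type VII$_0$, these formulas hold on all of $\mathcal M$, with no assumption on topology or completeness.

In type VII$_0$, both expressions for $\chi$ fail on an open set only if $\zeta=0$ and $\nu m=0$ there. In that case take $\chi=\int\theta^3$. Then $\nu\Lambda=0$ and $g(X_i,X_j)=\operatorname{diag}(a^2,a^2,c^2)$. The model is axial, with $\mathfrak k\cong\mathfrak{so}(2)$.

#### 4.1.2 Types VIII and IX

Let $\mathcal K$ be the Killing form, and take the basis $E_a$ orthonormal for a multiple of $\mathcal K$. Then $\mathcal A=\mathrm{SO}(\mathcal K)_0$. Define $D$ by $h(v,w)=\mathcal K(Dv,w)$. This operator is self-adjoint for $h$. It is therefore diagonalizable, and $\mathcal K$ is definite on each eigenspace.

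By (2.3), $D=\Phi\bar D(t)\Phi^{-1}$. A normalized eigenvector $u$ of a simple eigenvalue thus has the form $\Phi\bar u(t)$. Both $\xi(u)$ and $\xi(\nu u)$ commute with the $\xi_a$. Near a regular point there are four cases.

1. The eigenvalues are distinct. The normalized eigenvectors, suitably ordered and oriented, are the columns of $\Lambda$.
2. One eigenvalue is double, and $\nu u\ne0$ for the simple eigenvector $u$. The columns are obtained by normalizing $u$, $\nu u$ and $[u,\nu u]$.
3. One eigenvalue is double, and $\nu u=0$. Then $\bar u$ is constant, the model is axial, and $\mathfrak k=\mathbb R\operatorname{ad}u$.
4. The operator $D$ is scalar. Then $\mathcal K$ is definite, the model is a closed Friedmann universe, and $\mathfrak k\cong\mathfrak{so}(3)$.

Together with Proposition 4.1 and Theorem 3.5, this establishes Table 1, whose lower bounds refer to analytic metrics. By Theorem 3.7, types VII$_0$, VIII and IX are also exactly those in which a global frame can fail to exist.

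### 4.2 Bianchi II example

The model treated in [1] is

$$g=-dt^2+a(t)^2(dx-z\,dy)^2+b(t)^2dy^2+c(t)^2dz^2,$$

with $\xi_1=\partial_x$, $\xi_2=\partial_y$ and $\xi_3=\partial_z+y\partial_x$. Here $q_{11}=a^2$, $q_{12}=-za^2$ and $m=(y,0)^T$. Table 2 gives $\chi=z$, and (4.2) gives

$$X_1=\partial_x,\qquad X_2=\partial_y+z\partial_x,\qquad X_3=\partial_z .$$

The shift vanishes. This is the frame of [1], obtained here from ratios of scalar products. The same ratios produce it in any other chart.

### 4.3 Bianchi VII example: a gravitational wave

#### 4.3.1 Privileged presentation

In our signature, the wave of Osetrin, Osetrin and Osetrina [19] has the form

$$g=-2\,du\,dv+q_{AB}(u)\,dx^Adx^B,\qquad q(u)=(u^F)^Tq_0\,u^F,\qquad F=\begin{pmatrix}\omega&-1\\1&\omega\end{pmatrix},$$

where $q_0$ is constant and positive definite. We assume $\omega\ne0,\tfrac12$. The Killing fields are

$$\xi_A=\partial_A,\qquad \xi_3=-u\partial_u+v\partial_v+(Fx)^A\partial_A .$$

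Their orbits are the hypersurfaces of constant $uv$, which are spacelike for $u,v>0$. The proper time is $t=\sqrt{2uv}$, and $\nu=(u\partial_u+v\partial_v)/t$.

#### 4.3.2 Reconstructed separated form

We have $\det q=u^{4\omega}\det q_0$ and $m=Fx$. Dropping an additive constant, Table 2 gives $\chi=-\log u$. Then $\Lambda^{-1}\nu\Lambda=\operatorname{ad}(E_3/t)$, and (2.1) becomes

$$X_0=\frac{2v}{t}\,\partial_v,\qquad X_A=(u^{-F})^B{}_A\,\partial_B,\qquad X_3=-u\partial_u+v\partial_v .$$

The dual coframe is $e^0=dt$, $e^A=(u^Fdx)^A$ and $e^3=-du/u$. In this coframe,

$$g=2t\,e^0e^3+t^2(e^3)^2+(q_0)_{AB}\,e^Ae^B. \tag{4.3}$$

#### 4.3.3 Synchronous presentation

Up to sign conventions, the synchronous coordinates $(\tau,\lambda,\ell_A)$ of [19] are defined by

$$u=\lambda\tau,\qquad x=\frac{Q(u)\,\ell}{\lambda},\qquad v=\frac{\tau}{2\lambda}+\frac{\ell^TQ(u)\,\ell}{2\lambda^2},$$

where $Q$ is the primitive of $q^{-1}$ without constant term. Since $\chi$ and $m$ are scalars, our formulas give (4.3) in this chart as well, with

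$$t^2=\tau^2+\frac{\tau}{\lambda}\,\ell^TQ(\lambda\tau)\,\ell,\qquad e^3=-\frac{d\lambda}\lambda-\frac{d\tau}\tau,\qquad e^A=\Big((\lambda\tau)^F\,d\big(Q(\lambda\tau)\ell/\lambda\big)\Big)^A .$$

In [1, Sect. 4.2] the frame for this model is left implicit, and $\tau$ is taken as the foliation time. The first formula shows that this choice must be corrected. The function $\tau$ is not constant on the Killing orbits, and the time in the separated form is $t$.

## 5 Conclusion

The cost of separating a Bianchi metric is governed by its inner isotropy. When that algebra vanishes, the frame is an elementary function of the Gram matrix of the Killing fields and its normal derivatives. Otherwise the reconstruction reduces to a system with values in that algebra. The lower bounds show that neither the number of derivatives nor the number of quadratures can be improved in general.

In four dimensions, integration is needed at regular points only for axial models of types VII$_0$, VIII and IX. Each takes one quadrature, except the closed Friedmann universe, whose invariant frame cannot be found by quadratures in a sufficiently unfavourable gauge. For all other models, the separated form can be evaluated directly in the coordinates chosen for the physical problem.
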